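\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dX}{\mathrm{dX}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\underline{p-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title[Cotangent bundles and Schur's lemma]{Frobenius splitting of cotangent
bundles of\\ flag varieties by Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider a simply connected semisimple group $G$ over an algebraically closed
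field $k$ of characteristic $p>0$, and a parabolic subgroup $P$ with unipotent
radical $U_P$. In good characteristic, results of Springer \cite{Springer}
identify $X=G\times^P U_P$ with the cotangent bundle $T^*(G/P)$. Mehta and
van der Kallen \cite{MK} split the cotangent bundle of the full flag variety of
$\GL_n$, and Kumar, Lauritzen and Thomsen \cite{KLT} settled the general case
using the Steinberg module $\St$ and its invariant form
$\chi(a\otimes b)=\la a,b\ra$. To $v=\sum_i v_i\otimes w_i\in\St\otimes\St$ they
attach the function
$$
f_v(g,u)=\sum_i\la v_i,gug^{-1}w_i\ra
$$
on $X$, and a section $\mu_P(v)$ of $\omega_{G/P}^{1-p}$. Their main theorem
says, for every $p$, that $f_v$ splits $X$ if and only if $\mu_P(v)$ splits
$G/P$, and that this happens exactly when $\chi(v)\neq0$ (\cite{KLT}, Theorem 1
for a Borel subgroup $B$ and Theorem 4 in general).

We give a short proof of this theorem. The Cartier operator turns $f_v$ into a
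function on $X$ which has to be a nonzero constant for $f_v$ to split. This
function depends linearly and equivariantly on $v$, and it is a $p$-th power.
The Lie algebra of $G$ kills $p$-th powers and acts irreducibly on $\St$, so
Schur's lemma forces the function to be $c\,\chi(v)$, with $c$ independent of
$v$. One coefficient of one polynomial then shows that $c\neq0$.

The proof in \cite{KLT} starts from the theorem of Lauritzen and Thomsen
\cite{LT}, which is the criterion $\chi(v)\neq0$ for $G/B$. It compares $f_v$
with $\mu_B(v)$ through modules induced from the Frobenius kernel of the
unipotent radical, excludes an infinite family of monomials from $f_v$, and
reaches general $P$ by a second computation based on the Borel case. None of
these steps is needed here. All $P$ are treated together, no previously known
splitting is used, and the criterion of \cite{LT} is part of the conclusion.
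Beyond the structure theory of $G$, we use the local formula for the Cartier
operator and the simplicity of $\St$ over the Lie algebra. Hague \cite{Hague}
found another proof that $T^*(G/B)$ is split. It constructs one splitting by
computations in hyperalgebras, building on \cite{KL} and \cite{GK}. There is
also a textbook treatment (\cite{BK}, Theorem 5.1.3), whose text we have not
compared with the argument below.

Several ingredients come from this earlier work. The volume form, the chart and
the use of a test vector fixed by the opposite unipotent radical are taken from
\cite{KLT}. Products of $(p-1)$-st divided powers of root vectors play the role
of the Cartier operator in \cite{KL} and \cite{Hague}. Equivariant maps from
$\St\otimes\St$ to sections of $\omega^{1-p}$ are familiar from Mathieu's
canonical splittings (\cite{Mathieu}; \cite{BK}, Chapter 4) and from \cite{LT}.
On a projective variety Schur's lemma for $G$ controls such a map, because
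global functions are constant. The simplification here comes from applying
Schur's lemma to the Lie algebra, where projectivity is not required.

\section{Notation and preliminaries}

\subsection{Group data}\label{group}
Choose a maximal torus and a Borel subgroup $T\subset B\subseteq P$, and let
$\g$ be the Lie algebra of $G$. The roots of $B$ are taken to be negative, and
$\rho$ is the half sum of the positive roots. Let $I$ be the set of simple roots
of the Levi factor of $P$, and $U_P^+$ the unipotent radical of the opposite
parabolic subgroup. List the positive roots as $\alpha_1,\dots,\alpha_N$, with
$\alpha_1,\dots,\alpha_n$ the roots of $U_P^+$. Thus $\alpha_i\in\Z I$ exactly
when $i>n$. The sum $\delta_P=\alpha_1+\dots+\alpha_n$ is a character of $P$.

For each root $\alpha$ fix a root homomorphism $x_\alpha:k\to G$, with tangent
vector $e_\alpha\in\g$. On any $G$-module we have
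$$
x_\alpha(t)=\sum_{m\geq0}t^m e_\alpha^{(m)},\qquad
m!\,e_\alpha^{(m)}=e_\alpha^m,
$$
and $e_\alpha^{(m)}$ shifts weights by $m\alpha$ (\cite{Jantzen}, II.1.12,
II.1.19). In particular $e_\alpha^p$ acts as zero, and
$E_\alpha=e_\alpha^{(p-1)}$ is a nonzero multiple of $e_\alpha^{p-1}$.

\subsection{Coordinates}\label{coord}
The group $P$ acts on $U_P$ by conjugation, and we regard $U_P$ as the fibre of
$X=G\times^PU_P$ over the base point of $G/P$. The products
$$
x(s)=x_{\alpha_1}(s_1)\cdots x_{\alpha_n}(s_n),\qquad
y(t)=x_{-\alpha_1}(t_1)\cdots x_{-\alpha_n}(t_n)
$$
identify $U_P^+$ and $U_P$ with $\A^n$. We get $T$-stable open charts
$\A^n\subseteq G/P$ and $\A^{2n}\subseteq X$, given by $s\mapsto x(s)P$ and
$(s,t)\mapsto(x(s),y(t))$. The functions $s_i$ and $t_i$ have weights
$-\alpha_i$ and $\alpha_i$.

For a polynomial $h$ in $z=(z_1,\dots,z_m)$, we write $[z^{\pp}]\,h$ for the
coefficient of $z_1^{p-1}\cdots z_m^{p-1}$, and we put
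$dz=dz_1\wedge\dots\wedge dz_m$. As operators on a $G$-module,
$$
E^+:=[s^{\pp}]\,x(s)=E_{\alpha_1}\cdots E_{\alpha_n},\qquad
E^-:=[t^{\pp}]\,y(t)=E_{-\alpha_1}\cdots E_{-\alpha_n}.
$$

\subsection{Frobenius splitting}
Let $Y$ be a smooth variety, $k[Y]$ its ring of global functions and $F$ its
absolute Frobenius morphism. The Cartier operator identifies sections $\sigma$
of $\omega_Y^{1-p}$ with $\OO_Y$-linear maps $F_*\OO_Y\to\OO_Y$, compatibly with
isomorphisms and with restriction to open subsets. On $\A^m$, the map attached to
$\lambda z^a\,dz^{1-p}$, where $\lambda\in k$ and $a\in\Z_{\geq0}^m$, sends $1$ to
$\lambda^{1/p}\prod_i z_i^{(a_i+1)/p-1}$. This is read as zero unless all
exponents are integers (\cite{MR}, Proposition 5; \cite{BK}, \S1.3).

We call $\sigma$ a {\it splitting section} if $\sigma(1)$ is a nonzero constant.
A scalar multiple of $\sigma$ then splits $\OO_Y\to F_*\OO_Y$. Define
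$$
\tau:\HH^0(Y,\omega_Y^{1-p})\to k[Y],\qquad \tau(\sigma)=\sigma(1)^p.
$$
This map is $k$-linear and commutes with automorphisms of $Y$, and $\sigma$ is a
splitting section exactly when $\tau(\sigma)$ is a nonzero constant. On an open
chart $\A^m\subseteq Y$ the formula above gives
\begin{equation}\label{coef}
\tau(h\,dz^{1-p})(0)=[z^{\pp}]\,h.
\end{equation}

\subsection{Volume forms}
We will often use that the units on an affine space are constant.

\begin{Lemma}\label{volume}
We have $k[X]^G=k$, and $\omega_X$ has a nowhere vanishing $G$-invariant section
$\dX$ which equals $ds\wedge dt$ on the chart $\A^{2n}$.
\end{Lemma}
\begin{Proof}
The $G$-invariant sections of a $G$-linearized line bundle on $X$ correspond, by
restriction, to its $P$-invariant sections over the fibre $U_P=\{s=0\}$. The
$t_i$ have positive roots as weights, so $k[X]^G\subseteq k[U_P]^T=k$.

The form $ds\wedge dt$ trivializes $\omega_X|_{U_P}$. As units are constant, $P$
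acts on this trivialization by a character. The character is trivial on $T$,
hence trivial. The corresponding invariant section $\dX$ has no zeros, since
every $G$-orbit meets $U_P$. On $\A^{2n}$ the ratio $\dX/(ds\wedge dt)$ is a
unit which equals $1$ at the origin.
\end{Proof}

Any other nowhere vanishing section of $\omega_X$ is a scalar multiple of $\dX$,
as one sees on the chart. We say that $f\in k[X]$ {\it Frobenius splits} $X$ if
$f\,\dX^{1-p}$ is a splitting section.

\subsection{The Steinberg module}
For a character $\lambda$ of $P$, let $\HH^0(G/P,\lambda)$ be the module of
functions $m\in k[G]$ with $m(gq)=\lambda(q)^{-1}m(g)$ for all $q\in P$. The
module $\St=\HH^0(G/B,(p-1)\rho)$ is simple and selfdual. Since its highest
weight is restricted,
\begin{center}
{\it $\St$ is also simple as a module for $\g$}
\end{center}
(\cite{Jantzen}, II.3.15, II.3.18, II.3.19). Fix a nondegenerate $G$-invariant
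form $\chi(a\otimes b)=\la a,b\ra$ on $\St$. Fix also vectors $v^+$ and $v^-$
spanning the highest and lowest weight spaces, which have weights
$\pm(p-1)\rho$.

\begin{Lemma}\label{top}
With the factors taken in any order, $\bigl(\prod_{\alpha>0}E_{-\alpha}\bigr)v^+$
is a nonzero multiple of $v^-$, and $\bigl(\prod_{\alpha>0}E_{\alpha}\bigr)v^-$
is a nonzero multiple of $v^+$.
\end{Lemma}
\begin{Proof}
Fix the order. As $v^+$ generates $\St$ over $\g$, the
Poincar\'e--Birkhoff--Witt theorem shows that the vectors
$\bigl(\prod_{\alpha>0}e_{-\alpha}^{m_\alpha}\bigr)v^+$ with
$0\leq m_\alpha\leq p-1$ span $\St$. Such a vector has weight
$-(p-1)\rho+\sum_{\alpha>0}(p-1-m_\alpha)\alpha$. Only the one with all
$m_\alpha=p-1$ has the weight of $v^-$, so it spans $kv^-$. For the second claim
exchange positive and negative roots.
\end{Proof}

\subsection{The sections $\mu_P(v)$}\label{mu}
The map $v\mapsto f_v$ from $\St\otimes\St$ to $k[X]$ is $G$-equivariant because
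$\chi$ is invariant. The section $\mu_P(v)$ of \cite{KLT} is obtained by taking
the coefficient of $t^{\pp}$ along the fibres of $X$:
$$
\mu_P(v)(g)=[t^{\pp}]\,f_v(g,y(t))=\sum_i\la v_i,gE^-g^{-1}w_i\ra .
$$
To see that this is a section, note that $P$ fixes the origin of $U_P$ and acts
on $dt$ by $\delta_P$. By \eqref{coef}, the map $h\mapsto[t^{\pp}]\,h$ is
therefore a $P$-homomorphism from $k[U_P]$ to the character $(p-1)\delta_P$.
Hence
$$
\mu_P(v)\in\HH^0(G/P,(p-1)\delta_P)\cong\HH^0(G/P,\omega_{G/P}^{1-p})
$$
(see \cite{Jantzen}, II.4.2 for the canonical bundle). Two trivializations of a
line bundle on $\A^n$ differ by a constant. We may thus scale the isomorphism so
that a function $m$ corresponds to $m(x(s))\,ds^{1-p}$ on the chart.

\section{Frobenius splitting of $G\times^PU_P$}

The following observation takes the place of all estimates on monomials.

\begin{Proposition}\label{schur}
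Let $Y$ be a smooth $G$-variety and
$\Phi:\St\otimes\St\to\HH^0(Y,\omega_Y^{1-p})$ a $G$-homomorphism. There is a
function $c\in k[Y]^G$ such that $\tau(\Phi(v))=\chi(v)\,c$ for all $v$.
\end{Proposition}
\begin{Proof}
The map $A=\tau\circ\Phi:\St\otimes\St\to k[Y]$ is a homomorphism of rational
$G$-modules, and so of $\g$-modules. Its values are $p$-th powers, and $\g$ acts
on $k[Y]$ by derivations. Thus $A(\xi v)=\xi A(v)=0$ for all $\xi\in\g$. For
each point $z\in Y$, the map $v\mapsto A(v)(z)$ is therefore a $\g$-invariant
bilinear form on $\St$. By Schur's lemma it equals $c(z)\chi$ for a scalar
$c(z)$. Choose $v_0$ with $\chi(v_0)=1$. Then $c=A(v_0)$ is regular, and
$gc=A(gv_0)=\chi(gv_0)\,c=c$ for $g\in G$.
\end{Proof}

\begin{Theorem}\label{main}
Let $p$ be any prime and $P$ any parabolic subgroup. There is a nonzero constant
$c$ such that
$$
\tau(f_v\,\dX^{1-p})=c\,\chi(v)=\tau(\mu_P(v))
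$$
for all $v\in\St\otimes\St$. Consequently the following are equivalent:
\begin{enumerate}
\item[(i)] $f_v$ Frobenius splits $G\times^PU_P$;
\item[(ii)] $\mu_P(v)$ is a splitting section of $\omega_{G/P}^{1-p}$;
\item[(iii)] $\chi(v)\neq0$.
\end{enumerate}
For $P=B$, the map $\mu_B$ is a nonzero multiple of the multiplication map
$\mu:\St\otimes\St\to\HH^0(G/B,2(p-1)\rho)$, so {\rm (ii)} may be read with
$\mu$ in place of $\mu_B$.
\end{Theorem}
\begin{Proof}
Proposition \ref{schur} and Lemma \ref{volume} give the first equality for some
$c\in k$. Evaluating it at the origin of the chart, we get from \eqref{coef}
\begin{equation}\label{c}
c\,\chi(v)=[s^{\pp}t^{\pp}]\,f_v(x(s),y(t)).
\end{equation}
The right hand side is $[s^{\pp}]\,\mu_P(v)(x(s))$, which is the value of
$\tau(\mu_P(v))$ at the base point. Functions on $G/P$ are constant, so the
second equality follows.

To show that $c\neq0$, put $w=E_{-\alpha_{n+1}}\cdots E_{-\alpha_N}v^+$, so that
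$w=v^+$ when $P=B$. The weight $\nu$ of $w$ lies in $(p-1)\rho+\Z I$. For
$i\leq n$ the root $\alpha_i$ involves a simple root outside $I$, so
$\nu+m\alpha_i$ is not a weight of $\St$ for any $m>0$. Hence $U_P^+$ fixes $w$,
and for $a\in\St$ formula \eqref{c} becomes
$$
c\,\la a,w\ra=[s^{\pp}t^{\pp}]\,\la a,x(s)y(t)w\ra=\la a,E^+E^-w\ra .
$$
By Lemma \ref{top}, $E^-w$ is a nonzero multiple of $v^-$. The same lemma gives
$E_{\alpha_{n+1}}\cdots E_{\alpha_N}E^+v^-\neq0$, so $E^+v^-\neq0$. Thus
$E^+E^-w\neq0$, and $c\neq0$. This proves the equivalence of (i)--(iii).

Finally let $P=B$. The operator $E^-$ lowers weights by $2(p-1)\rho$, so it
kills every weight space of $\St$ except $kv^+$. By Lemma \ref{top} it is
therefore given by $b\mapsto\kappa\la v^-,b\ra v^-$ with $\kappa\neq0$, and
$$
\mu_B(a\otimes b)(g)=\kappa\,\la a,gv^-\ra\,\la gv^-,b\ra .
$$
Each of the two pairings defines a nonzero $G$-homomorphism from $\St$ to
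$\HH^0(G/B,(p-1)\rho)=\St$, that is, a nonzero scalar. So $\mu_B$ is a nonzero
multiple of $\mu$.
\end{Proof}

The passage to the cotangent bundle is the same as in \cite{KLT}. The prime $p$
is {\it good} if it divides no coefficient of a root written in terms of the
simple roots. For such $p$ there are $P$-equivariant isomorphisms
$$
U_P\cong\mathrm{Lie}(U_P)\cong(\g/\mathrm{Lie}(P))^*,
$$
the first of varieties and the second of modules (\cite{Springer},
Proposition 3.5 and Lemma 4.4; see also \cite{BK}, \S5.1).

\begin{Corollary}
In good characteristic, $T^*(G/P)$ is Frobenius split for every parabolic
subgroup $P$.
\end{Corollary}
\begin{Proof}
The isomorphisms above give $T^*(G/P)\cong X$. Apply Theorem \ref{main} to
$v^+\otimes v^-$, on which $\chi$ is nonzero.
\end{Proof}

\begin{Remark}
The vanishing theorems of \cite{KLT}, and its results on good filtrations and on
the subregular nilpotent variety, are deduced there from these splittings. We
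have nothing to change in those deductions.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BK} Brion, M. and Kumar, S.
\emph{Frobenius Splitting Methods in Geometry and Representation Theory},
Progress in Mathematics 231, Birkh\"auser, Boston, 2005

\bibitem{GK} Gros, M. and Kaneda, M.
Contraction par Frobenius de $G$-modules,
arXiv:1004.1939

\bibitem{Hague} Hague, C.
Algebraic Frobenius splitting of cotangent bundles of flag varieties,
arXiv:1208.4314

\bibitem{Jantzen} Jantzen, J.~C.
\emph{Representations of Algebraic Groups}, second edition,
American Mathematical Society, Providence, 2003

\bibitem{KLT} Kumar, S., Lauritzen, N. and Thomsen, J.~F.
Frobenius splitting of cotangent bundles of flag varieties,
\emph{Invent.~math.}, {\bf 136} (1999), 603--621.
Our references are to the preprint version, \emph{Frobenius splitting of
cotangent bundles of flag varieties and geometry of nilpotent cones},
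arXiv:math/9809039

\bibitem{KL} Kumar, S. and Littelmann, P.
Algebraization of Frobenius splitting via quantum groups,
\emph{Annals~of~Math.}, {\bf 155} (2002), 491--551

\bibitem{LT} Lauritzen, N. and Thomsen, J.~F.
Frobenius splitting and hyperplane sections of flag manifolds,
\emph{Invent.~math.}, {\bf 128} (1997), 437--442

\bibitem{Mathieu} Mathieu, O.
Filtrations of $G$-modules,
\emph{Ann.~Sci.~\'Ecole~Norm.~Sup.}, {\bf 23} (1990), 625--644

\bibitem{MK} Mehta, V. and van der Kallen, W.
A simultaneous Frobenius splitting for closures of conjugacy classes of
nilpotent matrices,
\emph{Compos.~Math.}, {\bf 84} (1992), 211--221

\bibitem{MR} Mehta, V. and Ramanathan, A.
Frobenius splitting and cohomology vanishing for Schubert varieties,
\emph{Annals~of~Math.}, {\bf 122} (1985), 27--40

\bibitem{Springer} Springer, T.
The unipotent variety of a semisimple group,
\emph{Algebraic Geometry} (ed.~S.~Abhyankar), 373--391,
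Oxford University Press, London, 1969

\end{thebibliography}
\end{document}
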